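\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\init}{\operatorname{in}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The BVTS theorem for linear ind-varieties]{A short proof of the Barth--Van de Ven--Tyurin--Sato theorem for linear ind-varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Penkov and Tikhomirov have shown that vector bundles of finite rank decompose into line bundles on every locally complete linear ind-variety having three properties, called L, A and T. We give a short proof of their theorem. The main step is to embed the sections of a bundle along the lines through a point into a bundle of jets, and to observe that one of the resulting Pl\"ucker coordinates is a nonzero constant. The classical case of $\bP^\infty$ is not assumed, and the cohomology vanishing required in the property L turns out to be unnecessary.
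\end{abstract}

\maketitle

\section{Introduction}

On the complex projective ind-space $\bP^\infty$ the only vector bundles of finite rank are the direct sums of line bundles. This is the Barth--Van de Ven--Tyurin--Sato (BVTS) Theorem, proved in \cite{BV} in rank two and in \cite{T}, \cite{S} in general. Later proofs, based on deformation theory, were given by Flenner \cite{F} and by Coand\u{a} and Trautmann \cite{CT}. The latter proof is short and elementary, and Coand\u{a} \cite{C} extended it to locally Cohen--Macaulay subschemes of finite codimension in $\bP^\infty$.

The same statement holds on the ind-grassmannian $\mathbf{G}(\infty)$, by Donin and Penkov \cite{DP}, and on complete intersections of finite codimension in it, by Ermakova \cite{E}. Penkov and Tikhomirov \cite[Theorem 2.1]{PT} found a general criterion: the BVTS Theorem holds on a direct limit $\bX=\varinjlim X_m$ of smooth complete varieties whenever $\bX$ has the properties L, A and T recalled below. They applied it to isotropic ind-grassmannians, linear sections, ind-products and ind-varieties of flags.

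The only proof of this criterion known to us is the original one. It studies the locus of lines on which the splitting type of a bundle $\bE$ is maximal. Three lemmas of Tyurin bound the splitting type and the codimension of this locus. A Chern class computation of Sato identifies the maximal type, and a further result of Sato shows that morphisms from the locus to a grassmannian are constant.

Our purpose is to give a proof in which this locus does not appear, and none of these results is needed. Let $l$ run over a projective space of lines through a point $x$. Taylor expansion at $x$ places $H^0(l,\bE|_l)$ in a space of jets whose dimension can be bounded once and for all. The Pl\"ucker coordinates of this subspace are a bounded number of forms, in arbitrarily many variables, without a common zero. So one of them is a nonzero constant, and it follows at once that the Harder--Narasimhan flag of $\bE|_l$ at $x$ does not depend on $l$. Apart from this, we use only textbook results, collected in the appendix. In contrast with \cite{CT}, we need neither an obstruction calculus nor the splitting criterion of Horrocks.

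Several ingredients are borrowed. The study of lines through a point, and the idea of bounding splitting types on the ruled surface swept out by a pencil, go back to \cite{BV}, \cite{T}, \cite{S}. The construction of a subbundle from incidence varieties and a relative grassmannian follows \cite{PT}. Ermakova \cite{E}, in her setting, also starts from uniformity and then applies Zariski's Main Theorem and Kodaira vanishing. The fact that a few forms in many variables have a common zero is also the key to \cite{CT}, where the forms are obstructions. What we have not found in the literature is the argument with jets and Pl\"ucker coordinates in subsections \ref{sub:pl} and \ref{sub:jets}, and the proof of uniformity derived from it.

\section{The properties L, A, T. Statement of the theorem}

We recall the setting of \cite{PT}, quoting throughout the arXiv version of that paper. Varieties are defined over $\mathbb{C}$; they are reduced but may be reducible. All ind-varieties are \emph{locally complete}, that is, direct limits of chains of embeddings of complete varieties. We fix an ind-variety $\bX=\varinjlim X_m$ with $X_m$ connected and, as in \cite[Section 1]{PT}, smooth. It is \emph{linear} if the restriction maps $\Pic X_{m+1}\to\Pic X_m$ are onto. A \emph{vector bundle} $\bE$ on $\bX$ is a sequence of vector bundles $E_m$ of the same finite rank on $X_m$, with isomorphisms $E_{m+1}|_{X_m}\simeq E_m$. Its fibre at $x$ is denoted by $\bE_x$. A \emph{projective ind-subspace} of an ind-variety is an embedded copy of $\bP^\infty$, the direct limit of projective spaces under linear embeddings.

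\emph{The property} L requires a finite or countable family of line bundles $\bL_i=\{L_{im}\}$, $i\in\Theta$, such that for every $m$:
\begin{itemize}
\item[(L.i)] the set $\Theta_m:=\{i\in\Theta\mid L_{im}\not\simeq\cO_{X_m}\}$ is finite, and $\Pic X_m$ is freely generated by the $L_{im}$, $i\in\Theta_m$;
\item[(L.ii)] $H^1(X_m,\bigotimes_i L_{im}^{a_i})=0$ whenever some $a_i$ is negative.
\end{itemize}
By (L.i), the line bundle $\bL^a:=\bigotimes_i\bL_i^{a_i}$ is defined for every $a\in\mathbb{Z}^\Theta$.

A \emph{line of the $i$-th family} is a smooth rational curve $l\subset\bX$ on which $\bL_i$ has degree $1$ and all other $\bL_j$ have degree $0$. These lines form an ind-variety $\bB_i=\varinjlim B_{im}$, where $B_{im}$ parametrizes the lines in $X_m$. We write $\bB_i(x)=\varinjlim B_{im}(x)$ for the lines through a point $x$.

\emph{The property} A requires, for each $i\in\Theta$, an ind-variety $\mathbf{\Pi}_i=\varinjlim\Pi_{im}$ of projective ind-subspaces $\bP\subset\bB_i$, where $\Pi_{im}$ parametrizes the projective spaces $P=\bP\cap B_{im}\simeq\PP^{n_{im}}$. In particular, $n_{im}\to\infty$ as $m\to\infty$. Let $\mathbf{\Pi}_i(x)=\varinjlim\Pi_{im}(x)$ consist of the members contained in $\bB_i(x)$. The following must hold for each $x\in\bX$, with $m$ such that $x\in X_m$:
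\begin{itemize}
\item[(A.i)] $L_{im}$ is globally generated, and the corresponding morphism $\psi_{im}$ to a projective space identifies $B_{im}(x)$ with a family of lines through $\psi_{im}(x)$;
\item[(A.ii)] $\Pi_{im}(x)$ is connected;
\item[(A.iii)] $\bB_i(x)$ is the union of the $\bP\in\mathbf{\Pi}_i(x)$;
\item[(A.iv)] for each $d$ and all sufficiently large $m$, every morphism from $\Pi_{im}(x)$ to a variety of dimension $d$ is constant.
\end{itemize}
As usual, parameter spaces carry flat universal families, and connected varieties are nonempty. We need (A.ii) only for $m$ large in terms of $i$.

The \emph{splitting type} of a bundle $\bE$ of rank $r$ on a line $l$ is the sequence $\delta_1(l)\ge\dots\ge\delta_r(l)$ with $\bE|_l\simeq\bigoplus_s\cO_l(\delta_s(l))$. The bundle is \emph{$\bB_i$-uniform} if its splitting type is the same for all $l\in\bB_i$, and \emph{uniform} if this holds for each $i$. It is \emph{linearly trivial} if it is trivial on all lines of all families. \emph{The property} T says that linearly trivial bundles on $\bX$ are trivial.

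\begin{theorem}[Penkov--Tikhomirov]\label{main}
Let $\bX$ be a linear ind-variety with the properties {\rm L} and {\rm A}, and let $\bE$ be a vector bundle on $\bX$.

{\rm (i)} There is a filtration by subbundles
\begin{equation}\label{filtration}
0=\bE_0\subset\bE_1\subset\dots\subset\bE_t=\bE
\end{equation}
whose quotients are uniform. More precisely, $\bE_k/\bE_{k-1}$ is the tensor product of a linearly trivial bundle and a line bundle $\bL^{a(k)}$, $a(k)\in\mathbb{Z}^\Theta$.

{\rm (ii)} If $\bX$ also has the property {\rm T}, then $\bE_k/\bE_{k-1}$ is a direct sum of copies of $\bL^{a(k)}$, and \eqref{filtration} splits. Hence $\bE$ is a direct sum of line bundles.
\end{theorem}

The proof shows in addition that $\bE$ itself is uniform in (i). It does not use (L.ii).

\section{Proof of the theorem}

\subsection{A lemma on Pl\"ucker coordinates}\label{sub:pl}

Let $V=\bigoplus_jV_j$ be a finite-dimensional graded vector space, and let $U\subset V$ be a subspace of dimension $\rho$. The lowest nonzero homogeneous components of the vectors of $U$ span a graded subspace $\init U=\bigoplus_j\init_jU$, also of dimension $\rho$. Choose a basis $u_1,\dots,u_\rho$ of $U$ whose lowest components form a basis of $\init U$. Expanding $u_1\wedge\dots\wedge u_\rho$ in the graded space $\Lambda^\rho V$, we see that
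\begin{itemize}
\item[$(*)$] the lowest nonzero component of a Pl\"ucker vector of $U$ is a Pl\"ucker vector of $\init U$, and has degree $\sum_jj\dim\init_jU$.
\end{itemize}

\begin{lemma}\label{plucker}
Let $N>0$, $n\ge2^{\dim V}$, and let $W$ be a subbundle of $\bigoplus_jV_j\otimes\cO_{\PP^n}(jN)$. A vector $z\in\mathbb{C}^{n+1}\setminus\{0\}$ trivializes the fibre of $\cO_{\PP^n}(1)$ at $[z]$, and so identifies the fibre of $W$ with a subspace $W(z)\subset V$. Then $\init W(z)$ does not depend on $z$, and $\det W\simeq\cO_{\PP^n}(wN)$ for $w=\sum_jj\dim\init_jW(z)$.
\end{lemma}

\begin{proof}
Let $\rho=\rk W$ and $\det W\simeq\cO_{\PP^n}(d)$. The $\rho$-th exterior power of the inclusion of $W$ is a polynomial map $\varphi=\sum_s\varphi_s:\mathbb{C}^{n+1}\to\Lambda^\rho V$, where $\varphi_s$ takes values in $(\Lambda^\rho V)_s$ and its coordinates are forms of degree $sN-d$. For $z\ne0$, the vector $\varphi(z)$ is a Pl\"ucker vector of $W(z)$. Thus the coordinates of $\varphi$ have no common zero in $\PP^n$. As there are at most $n$ of them, one is a nonzero constant; let it be a coordinate of $\varphi_w$.

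Then $d=wN$. Hence $\varphi_w$ is constant, and $\varphi_s=0$ for $s<w$ because $sN-d<0$. By $(*)$, the constant vector $\varphi_w$ is a Pl\"ucker vector of $\init W(z)$ for every $z\neq0$, and $w$ has the stated value.
\end{proof}

\subsection{Jets along the lines through a point}\label{sub:jets}

From now on $\bX$ satisfies (L.i) and A. Fix $i\in\Theta$ and a bundle $\bE$ of rank $r$. For $l\in\bB_i(x)$, let $F^j(x,l)\subset\bE_x$ be the fibre of the canonical subbundle $\bigoplus_{\delta_s(l)\ge j}\cO_l(\delta_s(l))$ of $\bE|_l$. For $j\ge0$, the $j$-th Taylor coefficients of the sections of $\bE|_l$ vanishing to order at least $j$ at $x$ fill exactly the space
\begin{equation}\label{leading}
F^j(x,l)\otimes(T_x^*l)^{\otimes j}.
\end{equation}
Put
\begin{equation}\label{weight}
w(l):=\sum_{j\ge1}j\dim F^j(x,l)=\sum_{j\ge1}h^0(\bE|_l(-j)).
\end{equation}
By \emph{twisting} we mean tensoring $\bE$ with a power of $\bL_i$. This shifts all $\delta_s(l)$ by the same integer and merely renumbers the flags $F^\bullet(x,l)$.

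Given a family of pointed lines $(x,l)$ over a variety $S$, we denote by $\pi:Y\to S$ its total space, by $\sigma\subset Y$ the section formed by the marked points, and by $\cE$ the pullback of $\bE$ to $Y$. The line bundle $\Omega:=\cO_Y(-\sigma)|_\sigma$ on $\sigma\simeq S$ has fibres $T_x^*l$.

\begin{proposition}\label{constant}
Let $\bP\subset\bB_i(x)$ be a projective ind-subspace. Then the flag $F^\bullet(x,l)$, and hence the splitting type, is the same for all $l\in\bP$. On each $\PP^n\subset\bP$ the bundle $\Omega$ is ample and, if $\delta_r(l)\ge0$,
\begin{equation}\label{det}
\det\pi_*\cE\simeq\Omega^{\otimes w(l)}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the family of lines, pointed by $x$, over a linear subspace $S=\PP^n\subset\bP$, $n\ge1$. These lines lie in some $X_m$, and $\psi_{im}$ maps them isomorphically onto distinct lines through $\psi_{im}(x)$. So the morphism $S\to\PP(T_xX_m)$, $l\mapsto T_xl$, is injective. Since $\Omega$ is the pullback of $\cO(1)$, we have $\Omega\simeq\cO_S(N)$ with $N>0$ independent of $S$.

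For $k\ge1$, the bundle of jets $J:=\pi_*(\cE/\cE(-k\sigma))$ is filtered by the order of vanishing along $\sigma$, with quotients $\cE|_\sigma\otimes\Omega^{\otimes j}=\bE_x\otimes\cO_S(jN)$, $0\le j<k$. As $H^1(S,\cO_S(a))=0$ for $a>0$, the filtration splits:
\begin{equation}\label{jets}
J\simeq\bigoplus_{j=0}^{k-1}\bE_x\otimes\cO_S(jN).
\end{equation}

\emph{Step 1: the splitting types on $\bP$ are bounded.} Fix $l_0\in\bP$. Twist $\bE$ and choose $k$ so that $0\le\delta_s(l_0)<k$ for all $s$. Given another $l\in\bP$, take for $S\simeq\PP^1$ the pencil joining $l_0$ and $l$. By semicontinuity, $H^1(\bE|_{l'})=H^0(\bE|_{l'}(-k))=0$ for general $l'\in S$. Therefore $R^1\pi_*\cE$ has finite support, and $\pi_*\cE(-k\sigma)=0$, so that $\pi_*\cE$ is a subsheaf of $J$. Base change and the Leray spectral sequence give
\begin{align*}
-\delta_r(l)-1\le h^1(\bE|_l)\le h^0(S,R^1\pi_*\cE)&=\chi(S,\pi_*\cE)-\chi(Y,\cE)\\
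&\le h^0(S,J)-\chi(Y,\cE).
\end{align*}
By \eqref{jets}, $h^0(S,J)$ does not depend on the pencil. Neither does $\chi(Y,\cE)$: any two pencils lie in a common $\PP^n$, and the surfaces $Y$ form a flat family over the grassmannian of pencils in $\PP^n$. Thus $\delta_r(l)$ is bounded below on $\bP$. Since $\sum_s\delta_s(l)$ is constant, all $\delta_s(l)$ are bounded.

\emph{Step 2: the flag is constant.} By Step 1, we can twist $\bE$ if necessary and choose a new $k$ so that $0\le\delta_s(l)<k$ for all $s$ and all $l\in\bP$. Take $S=\PP^n$ with any $n\ge2^{rk}$. Then $W:=\pi_*\cE$ is a vector bundle with fibres $H^0(\bE|_l)$. It is a subbundle of $J$, because $H^0(\bE|_l(-k))=0$ for all $l$. By \eqref{jets}, Lemma \ref{plucker} applies with $V_0=\dots=V_{k-1}=\bE_x$. By \eqref{leading}, $\init_jW(z)=F^j(x,l)$ for $l=[z]$ and $0\le j<k$. The lemma now says that these subspaces do not depend on $l\in S$ and that \eqref{det} holds. Such subspaces $S$ exhaust $\bP$.
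\end{proof}

\subsection{Uniformity. Construction of a subbundle}

\begin{proposition}\label{subbundle}
The bundle $\bE$ is $\bB_i$-uniform. If $\delta$ is the largest entry of its splitting type, there is a subbundle $\bE'\subset\bE$ with $\bE'_x=F^\delta(x,l)$ for all $x\in\bX$ and $l\in\bB_i(x)$.
\end{proposition}

\begin{proof}
For $m$ so large that (A.ii) holds and $n_{im}\ge1$, consider the complete varieties
\begin{align*}
\Sigma_m&:=\{(x,P)\in X_m\times\Pi_{im}\mid P\in\Pi_{im}(x)\},\\
\Gamma_m&:=\{(x,P,l)\in\Sigma_m\times B_{im}\mid l\in P\}.
\end{align*}
The projection $\Sigma_m\to X_m$ has the connected fibres $\Pi_{im}(x)$, and the projection $q:\Gamma_m\to\Sigma_m$ is smooth with fibres $P\simeq\PP^{n_{im}}$. Hence $\Sigma_m$ and $\Gamma_m$ are connected. The variety $\Gamma_m$ carries a family of pointed lines. By (A.iii), any given pointed line of the $i$-th family occurs in it for all large $m$.

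For the first assertion it therefore suffices to show that the splitting type is constant on each $\Gamma_m$. Twist $\bE$ so that $\delta_r\ge0$ on $\Gamma_m$. The degrees of the line bundles $\det\pi_*\cE$ and $\Omega$ on a fibre of $q$ do not depend on the fibre, and by Proposition \ref{constant} their ratio is $w(l)$. So $w$ is constant on $\Gamma_m$. By \eqref{weight}, $w$ is a finite sum of the upper semicontinuous functions $h^0(\bE|_l(-j))$, $j\ge1$. Each of them is then also lower semicontinuous, hence constant. These numbers determine the splitting type.

Let $\rho$ be the multiplicity of $\delta$. By uniformity, $\pi_*\cE(-\delta\sigma)$ is a vector bundle of rank $\rho$ on $\Gamma_m$, and restriction to $\sigma$ makes it a subbundle of $\cE|_\sigma\otimes\Omega^{\otimes\delta}$. Thus $(x,P,l)\mapsto F^\delta(x,l)$ is a morphism from $\Gamma_m$ to the relative grassmannian $G(\rho,E_m)$. It is constant on the fibres of $q$ by Proposition \ref{constant}, so it descends to a morphism
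$$
g_m:\Sigma_m\to G(\rho,E_m)
$$
over $X_m$. For fixed $x$ and large $m$, the restriction $g_m:\Pi_{im}(x)\to G(\rho,\bE_x)$ is constant by (A.iv). Consequently $F^\delta(x,l)$ is the same for all $l\in\bB_i(x)$.

It follows that each of the closed subvarieties $g_m(\Sigma_m)\subset G(\rho,E_m)$ projects bijectively onto $X_m$. By Zariski's Main Theorem it is a section, that is, a subbundle $E'_m\subset E_m$. Its fibres $F^\delta(x,l)$ do not depend on $m$, so the $E'_m$ form the required subbundle $\bE'$.
\end{proof}

\subsection{Extensions of line bundles}

\begin{lemma}\label{split}
An exact sequence $0\to\bE'\to\bE\to\bE''\to0$ of vector bundles on $\bX$ splits if $\bE'$ and $\bE''$ are direct sums of line bundles of the form $\bL^a$.
\end{lemma}

\begin{proof}
Fix $m$ and $a\in\mathbb{Z}^\Theta$. We claim that the restriction map
\begin{equation}\label{res}
H^1(X_p,\bL^a)\to H^1(X_m,\bL^a)
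\end{equation}
is zero for all large $p$.

Any product of positive powers of all the $L_{ip}$, $i\in\Theta_p$, is ample. Indeed, its factors are globally generated. If it had degree $0$ on an irreducible curve $C$, then by (L.i) so would every line bundle. This is impossible, since the smooth variety $X_p$ has an effective divisor which meets $C$ and does not contain it.

Write $\omega_{X_p}^{-1}=\bigotimes_{i\in\Theta_p}L_{ip}^{b_i}$. Let $i\in\Theta_m$, let $x\in X_p$ be a very general point, and let $l\in P\in\Pi_{ip}(x)$. The normal bundle $\mathcal{N}$ of $l$ in $X_p$ is globally generated, and $l$ moves in the family $P$ with $x$ fixed. Hence
$$
b_i-2=\deg\mathcal{N}=h^0(\mathcal{N}(-1))\ge n_{ip}.
$$
So, for large $p$, we have $a_i+b_i>0$ for all $i\in\Theta_m$. The product of the remaining $L_{ip}$, $i\in\Theta_p\setminus\Theta_m$, is globally generated and trivial on $X_m$. It is therefore $\cO(D)$ for an effective, possibly zero, divisor $D$ disjoint from $X_m$. For $c\gg0$ the bundle $\bL^a(cD)\otimes\omega_{X_p}^{-1}$ on $X_p$ is ample, and $H^1(X_p,\bL^a(cD))=0$ by Kodaira's Theorem. The map \eqref{res} factors through this group, which proves the claim.

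The extension class of our sequence on $X_m$ is the restriction of its class on $X_p$. By the claim, applied to the summands of $\bE''^*\otimes\bE'$, it vanishes. So the splittings over $X_m$ form a nonempty finite-dimensional affine space $R_m$. As $p$ grows, the images of $R_p$ in $R_m$ decrease, and hence stabilize to a nonempty affine subspace $R'_m$. The maps $R'_{m+1}\to R'_m$ are onto, so the splittings can be chosen compatibly for all $m$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

(i) We use induction on $\rk\bE$. By Proposition \ref{subbundle}, $\bE$ is uniform. If for each $i$ its splitting type on $\bB_i$ has the form $(a_i,\dots,a_i)$, then $\bE\otimes\bL^{-a}$ is linearly trivial and we take $t=1$. Otherwise Proposition \ref{subbundle}, for a suitable $i$, gives a nonzero proper subbundle $\bE'$. The filtrations of $\bE'$ and $\bE/\bE'$ then combine into \eqref{filtration}.

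(ii) By the property T, $\bE_k/\bE_{k-1}$ is a direct sum of copies of $\bL^{a(k)}$. Lemma \ref{split} and induction on $k$ show that all the sequences $0\to\bE_{k-1}\to\bE_k\to\bE_k/\bE_{k-1}\to0$ split. \qed

\begin{remark}
In \cite[subsection 3.2]{PT} the splitting is deduced directly from (L.ii). However, it is the subbundle that has the larger degree on lines. When $\Pic\bX\simeq\mathbb{Z}$, for instance, the extension classes lie in groups $H^1(X_m,\bL^a)$ with $a>0$, which (L.ii) as formulated does not cover. This is the reason for including Lemma \ref{split}. If $H^1(X_m,\bL^a)=0$ is known for all $a$, only the last paragraph of its proof is needed.
\end{remark}

\begin{remark}
The classical BVTS Theorem is the case $\bX=\bP^\infty$. Here there is one family of lines, $\bB(x)$ is itself a projective ind-space, and $\mathbf{\Pi}(x)$ is a point, while the property T is \cite[Ch.~I, Theorem 3.2.1]{OSS}. For further ind-varieties with the properties L, A and T we refer to \cite[Sections 4--6]{PT}.
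\end{remark}

\section{Appendix}

Here are the general facts used above, in the form in which we need them.

\smallskip
(a) \emph{Semicontinuity and base change} \cite[\S5]{M}. Let $\pi:Y\to S$ be a flat proper morphism of varieties and $\cE$ a vector bundle on $Y$. Then $s\mapsto h^j(Y_s,\cE|_{Y_s})$ is upper semicontinuous, and $s\mapsto\chi(Y_s,\cE|_{Y_s})$ is locally constant. If $h^0(Y_s,\cE|_{Y_s})$ is constant, then $\pi_*\cE$ is a vector bundle with fibres $H^0(Y_s,\cE|_{Y_s})$. If the $Y_s$ are curves, the fibres of $R^1\pi_*\cE$ are $H^1(Y_s,\cE|_{Y_s})$.

\smallskip
(b) \emph{Descent of morphisms.} Let $q:\Gamma\to\Sigma$ be a smooth surjective morphism of varieties. A morphism from $\Gamma$ to a variety which is constant on the fibres of $q$ factors through $q$. Indeed, its two pullbacks to the reduced scheme $\Gamma\times_\Sigma\Gamma$ coincide, so faithfully flat descent \cite[Exp.~VIII, \S5]{SGA} applies.

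\smallskip
(c) \emph{Zariski's Main Theorem.} A bijective morphism from a complete complex variety onto a smooth connected variety is an isomorphism. Indeed, it is a homeomorphism, it is finite and birational, and its target is normal.

\smallskip
(d) \emph{Rational curves} \cite[II.1.7, II.3.11]{K}. Let $X$ be a smooth complex projective variety and $l\subset X$ a smooth rational curve through $x$, with normal bundle $\mathcal{N}$. The family of smooth rational curves through $x$ has dimension at most $h^0(\mathcal{N}(-1))$ at $l$. If $x$ is very general, that is, outside a certain countable union of proper closed subsets depending only on $X$, then $T_X|_l$, and hence $\mathcal{N}$, is globally generated.

\smallskip
(e) \emph{Kodaira's Theorem} \cite[Theorem 4.2.1]{L}. If $X$ is a smooth complex projective variety and $M$ is a line bundle with $M\otimes\omega_X^{-1}$ ample, then $H^j(X,M)=0$ for $j>0$.

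\end{document}
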